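\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}^\infty}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\mh{\mathcal{H}}
\def\mr{\mathcal{R}}
\def\bm{\mathbf{m}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\title[A Hattori--Stong theorem for free actions]{A Hattori--Stong theorem for free actions of homocyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $p$, $k$ and $r$, we compute the complex bordism of free $(\Z/p^k)^r$-actions modulo the actions whose $K$-theory characteristic numbers vanish.
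\end{abstract}

\maketitle

\section{Introduction}

The stable equivariant cobordism ring of a finite abelian group $A$ is now well understood. Abram and Kriz \cite{ak} described it as an explicit limit, and Hausmann \cite{hau} identified it with the equivariant Lazard ring. Applications to actions on manifolds also require the bordism $MU_*(BA)$ of \emph{free} actions, and much less is known about this module. Conner and Floyd \cite{cf} computed it for cyclic groups. Johnson and Wilson \cite{jw} treated elementary abelian groups (see also Hanke \cite{han}), and Z\'arate \cite{z} has results on certain groups of rank two.

The classical invariants of a free action are its $K$-theory characteristic numbers, which are reduced $\eta$-invariants with values in $\Q/\Z$. They classify free actions of cyclic groups up to bordism \cite{wil}. For larger groups they do not, and one must also ask which systems of values occur. For the trivial group, the corresponding question is answered by the theorem of Hattori and Stong \cite{hat,st}.

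The main result of this note answers the question for the homocyclic groups $A=(\Z/p^k)^r$. Every system of values allowed by the relations in $MU^*(BA)$ is realized by a manifold. The realized systems form an $MU_*$-module of projective dimension one, whose associated graded module we give explicitly. The result passes to every finite group with a homocyclic Sylow $p$-subgroup. The new case is $k\geq2$ in arbitrary rank. There lens spaces do not suffice in general, and the missing manifolds have to be constructed.

The natural larger goal is all of $MU_*(BA)$. In particular one would like to know whether its projective dimension is the rank of $A$, a question going back to Landweber \cite{lan} and settled in \cite{jw} for $k=1$. We fall short of this goal. We do not determine the submodule on which the invariants vanish, and we do not treat products of cyclic $p$-groups of unequal orders.

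The proof uses Newton interpolation to compute the image of $MU^*(BA)$ in the cohomology of certain families of cyclic subgroups. The Hattori--Stong theorem then reduces the gluing of these families to a calculation in the representation ring. The graded ring which appears is the ring of augmentation quotients of $\Z[A]$. It has been studied by Passi \cite{pas}, Bak and Tang \cite{bt}, and Chang and Tang \cite{ct}, and we claim no novelty for its presentation. We prove what we need about it.

\section{Statement of the main result}

Fix a prime $p$ and integers $k,r\geq1$. Everything is localized at $p$; in particular $\Z$ means $\Z_{(p)}$ when used as a ring of coefficients. Let $T=(S^1)^r$, and let $A=(\Z/p^k)^r\subset T$. Put $\Lambda=MU^*=MU_{-*}$ and
$$P=MU^*(BT)=\Lambda[[x_1,\dots,x_r]],$$
$$\fa=(x_1,\dots,x_r),\qquad \fb=([p^k]x_1,\dots,[p^k]x_r).$$
Then $MU^*(BA)=P/\fb$. Power series rings and modules of homomorphisms are formed degreewise. By a \emph{functional} we mean a $\Lambda$-linear map to $\Lambda\otimes\Q/\Z$ which vanishes on a power of $\fa$. Thus $\widetilde{MU}_*(BT;\Q/\Z)$ is the module of functionals on $\fa$.

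\begin{definition}
Let $\mh$ be the module of functionals on $\fa/\fb=\widetilde{MU}{}^*(BA)$. Let $\mh_d\subset\mh$ consist of those which vanish on $\fa^{d+1}$. Since $BA$ is rationally trivial, there is a homomorphism
\begin{equation}\label{elam}
\widetilde{MU}_n(BA)\cong\widetilde{MU}_{n+1}(BA;\Q/\Z)\longrightarrow\widetilde{MU}_{n+1}(BT;\Q/\Z),
\end{equation}
and its image lies in $\mh$. We write it as $\lambda:\widetilde{MU}_*(BA)\to\mh$, and grade $\mh$ so that $\lambda$ preserves dimension.
\end{definition}

\begin{definition}
For $j\geq1$, put
$$\Delta_j(x,y)=\prod_{0\leq c<p^j}(y+cx)\prod_{0\leq c<p^{j-1}}(x+pcy).$$
Let $J\subset\Z[x_1,\dots,x_r]$ be the ideal generated by
\begin{equation}\label{egen}
p^kx_a\quad(1\leq a\leq r),\qquad p^{k-j}\Delta_j(x_a,x_b)\quad(a<b,\ 1\leq j\leq k).
\end{equation}
Let $S=\bigoplus_d S_d=\Z[x_1,\dots,x_r]/J$, graded by polynomial degree.
\end{definition}

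Note that
\begin{equation}\label{emodp}
\Delta_j(x,y)\equiv(xy^p-x^py)^{p^{j-1}}\pmod p.
\end{equation}

\begin{theorem}\label{t1}
Let $A=(\Z/p^k)^r$.
\begin{enumerate}
\item The map $\lambda$ is onto. Its kernel is the kernel of the $K$-theory characteristic number map $\widetilde{MU}_*(BA)\to\widetilde K_*(MU\wedge BA)$.
\item For $d\geq1$,
$$\mh_d/\mh_{d-1}\cong MU_*\otimes\Hom(S_d,\Q/\Z),$$
where the second factor lies in dimension $2d-1$. The $MU_*$-module $\mh$ has projective dimension one.
\item The image of $MU^*(BA)$ in $\prod_C MU^*(BC)$, where $C$ runs over the cyclic subgroups, has $\fa$-adic associated graded ring $\Lambda\otimes S$.
\end{enumerate}
\end{theorem}

The groups $S_d$ are explicit. Put
$$H(u)=1+\frac{u}{1-u}\sum_{a=0}^{r-1}(1+u+\dots+u^{p-1})^a,$$
$$H_j(u)=(1+u+\dots+u^{q-1})^r\,H(u^q),\qquad q=p^{j-1}.$$
We show in Proposition \ref{p1} that, for $d\geq1$ and $1\leq j\leq k$, the dimension of $p^{k-j}S_d/p^{k-j+1}S_d$ over $\F_p$ is the coefficient of $u^d$ in $H_j(u)$.

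If $N\to BA$ is a closed stably complex manifold of dimension $2d-1$, then $\lambda(N)$ assigns an element of $\Q/\Z$ to each integral form of degree $d$ in $x_1,\dots,x_r$. These are the ordinary linking numbers of $N$ with polynomials in first Chern classes.

\begin{corollary}\label{c1}
\begin{enumerate}
\item A homomorphism $\Z[x_1,\dots,x_r]_d\to\Q/\Z$, $d\geq1$, is the system of linking numbers of such a manifold if and only if it vanishes on $J_d$.
\item If $p^{e(d)}$ is the order of $\mh$ in dimension $2d-1$, then
$$\sum_{d\geq1}e(d)u^d=\prod_{i\geq1}\frac1{1-u^i}\cdot\sum_{j=1}^k\bigl(H_j(u)-1\bigr).$$
\item Let $G$ be a finite group with Sylow $p$-subgroup $A$, and let $W=N_G(A)/C_G(A)$. The image of $\widetilde{MU}_*(BG)$ in $\widetilde K_*(MU\wedge BG)$ has projective dimension at most one. Its associated graded module is $\bigoplus_{d\geq1}MU_*\otimes\Hom(S_d^W,\Q/\Z)$.
\end{enumerate}
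\end{corollary}

\begin{proof}
The part of $\mh$ in dimension $2d-1$ lies in $\mh_d$. Hence (1) and (2) follow from the theorem and Proposition \ref{p1}. For (3), the order of $W$ is prime to $p$. By Swan's theorem on groups with abelian Sylow subgroups, the $p$-local homology of $BG$ in any theory consists of the $W$-coinvariants of that of $BA$. The filtration of $\mh$ is $W$-invariant, and taking coinvariants is exact.
\end{proof}

\section{Computation of the graded rings}

For an ideal $I$ in a power series ring, let $\ini(I)$ be its ideal of leading forms. Its part of degree $d$ is the image of $I\cap\fa^d$ in $\fa^d/\fa^{d+1}$.

In the first lemma, $\Lambda$ may be any torsion-free $\Z$-algebra with a formal group law, provided that $\Lambda$ and $\Lambda/p$ are domains and $[p]t\not\equiv0\pmod p$. For $1\leq a\leq r$, let $I_a\subset P$ be the intersection of the kernels of the maps
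$$P\longrightarrow\Lambda[[t]]/([p^k]t),\qquad x_b\mapsto[c_b]t,$$
over all tuples $c$ of non-negative integers with $c_a=1$. Then $\fb\subset I_a\subset\fa$. When $\Lambda=MU^*$, the ideal
$$I=I_1\cap\dots\cap I_r$$
is the kernel of restriction to all cyclic subgroups of $A$.

By symmetry it is enough to describe $I_1$. Write $t=x_1$, and put
$$N_m(y)=\prod_{0\leq c<m}(y-_F[c]t),\qquad n_m(y)=\prod_{0\leq c<m}(y-ct).$$
For $\bm=(m_2,\dots,m_r)$, let $N_\bm=\prod_bN_{m_b}(x_b)$ and $n_\bm=\prod_bn_{m_b}(x_b)$. The forms $t^in_\bm$ are a basis of the polynomial ring. Hence every $F\in P$ has a unique expansion
$$F=\sum_\bm f_\bm N_\bm,\qquad f_\bm\in\Lambda[[t]],$$
and $F\in\fa^d$ exactly when each $f_\bm$ has order at least $d-|\bm|$.

Put $h_0=[p^k]t$ and $l(0)=0$. For $\bm\neq0$, put
$$l(\bm)=\min\bigl(k,\lfloor\log_p\max_b m_b\rfloor\bigr),\qquad h_\bm=[p^k]t\,/\,[p^{l(\bm)}]t.$$

\begin{lemma}\label{l1}
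An element $\sum f_\bm N_\bm$ lies in $I_1$ if and only if $h_\bm$ divides $f_\bm$ for every $\bm$. Consequently $I_1$ is closed, and $\ini(I_1)=\Lambda\otimes J^1$. Here $J^1\subset\Z[x_1,\dots,x_r]$ is spanned by the elements $p^{k-l(\bm)}t^in_\bm$ of positive degree.
\end{lemma}

\begin{proof}
Substituting $y=[c]t$ in $N_m(y)$ gives $\prod_{0\leq c'<m}[c-c']t$. This is zero if $c<m$, so each substitution involves only finitely many terms. It is divisible by $[p^l]t$ if $m\geq p^l$. This proves that the condition is sufficient.

For the converse, we first show that $[p^l]t$ is not a zero divisor modulo $h=[p^k]t/[p^l]t$. Suppose $[p^l]t\cdot f=hg$. Since $h\equiv p^{k-l}$ modulo $[p^l]t$, the series $p^{k-l}g$ is divisible by $[p^l]t$. As $[p^l]t$ is not a zero divisor modulo $p$, the series $g$ is itself divisible by $[p^l]t$. Cancelling gives $f\in(h)$.

Now let $\sum f_\bm N_\bm\in I_1$, and use induction on $\bm$ in the componentwise order. The substitution $x_b=[m_b]t$ and the first paragraph give
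$$f_\bm\prod_b\prod_{1\leq c\leq m_b}[c]t\in([p^k]t)\subset(h_\bm).$$
There is nothing more to prove if $\bm=0$ or $l(\bm)=k$. Otherwise each factor $[c]t$ divides $[p^{l(\bm)}]t$, so it is not a zero divisor modulo $h_\bm$. Hence $f_\bm\in(h_\bm)$.

The leading form of $h_0$ is $p^kt$, and that of $h_\bm$ for $\bm\neq0$ is $p^{k-l(\bm)}$. Neither is a zero divisor, and the last two assertions follow.
\end{proof}

Define $J^a$ in the same way for every $a$, and put $S^a=\Z[x_1,\dots,x_r]/J^a$. These rings do not depend on the formal group law. Let
$$\fp=(x_ax_b^p-x_a^px_b\mid a<b),\qquad \fp_a=(x_b^p-x_a^{p-1}x_b\mid b\neq a)$$
be ideals of $\F_p[x]=\F_p[x_1,\dots,x_r]$. The superscript $[q]$ will denote the ideal generated by $q$-th powers. We have $n_{p^j}(y)\equiv(y^p-t^{p-1}y)^{p^{j-1}}$ modulo $p$. Lemma \ref{l1} therefore gives, for $d\geq1$ and $1\leq j\leq k$,
\begin{equation}\label{echart}
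p^{k-j}S^a_d/p^{k-j+1}S^a_d\cong\bigl(\F_p[x]/\fp_a^{[q]}\bigr)_d,\qquad q=p^{j-1}.
\end{equation}

\begin{lemma}\label{l2}
For the multiplicative formal group law over $\Z$, we have $J\subset\ini(\fb)$.
\end{lemma}

\begin{proof}
The leading form of $[p^k]x_a$ is $p^kx_a$. For the other generators in \eqref{egen} we work with two variables $x,y$. Put $\xi=1+x$, $\eta=1+y$, $z_x=\xi^{p^j}-1$, $z_y=\eta^{p^j}-1$ and $d=p^j+p^{j-1}$. The polynomial
$$f=\prod_{0\leq c<p^j}(\xi^c\eta-1)\prod_{0\leq c<p^{j-1}}(\xi\eta^{pc}-1)$$
has leading form $\Delta_j(x,y)$, of degree $d$. It vanishes whenever $\xi$ and $\eta$ are $p^j$-th roots of unity: the first product vanishes if the order of $\eta$ is at most that of $\xi$, and the second vanishes otherwise. Hence $f\in(z_x,z_y)$. This finishes the proof if $j=k$.

Let $i=k-j\geq1$. Modulo $p$, the polynomial $f$ lies in
$$(x^{p^j},y^{p^j})\cap\fa^d=\fa^{p^{j-1}}(x^{p^j},y^{p^j}).$$
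Since $\Z[x,y]/(z_x,z_y)$ is torsion-free, it follows that
\begin{equation}\label{ef}
f\in\fa^{p^{j-1}}(z_x,z_y)+p\,(z_x,z_y).
\end{equation}
Write $z=z_x=x^{p^j}+pxg$, with $g\in\Z[x]$. Then $[p^k]x=zh$, where
$$h=\sum_{m=1}^{p^i}\binom{p^i}{m}z^{m-1}.$$
The term $m=1$ is $p^i$. For $m\geq2$, let $v$ be the $p$-adic valuation of $m$, and expand $z^{m-1}$. The contribution to $h$ containing $(pxg)^e$ is divisible by $p^{i-v+e}x^{e+p^j(m-1-e)}$. Since $m-v\geq1$, it is therefore divisible
\begin{itemize}
\item by $p^ix$, if $e\geq v$;
\item by $p^{i-1}x^{p^j}$, if $e=v-1$;
\item by $x^{2p^j}$, if $e\leq v-2$.
\end{itemize}
Thus $h=p^iw+p^{i-1}x^{p^j}g_1+x^{2p^j}g_2$ with $w$ a unit of $\Z[[x]]$. Modulo $h$ we get $p^i\in(x^{p^j})$, and then $p^{i+1}\in(x^{2p^j})$. Hence
$$p^iz_x\in\fb+\fa^{p^j+1},\qquad p^{i+1}z_x\in\fb+\fa^{2p^j+1},$$
and likewise for $z_y$. Now \eqref{ef} gives $p^if\in\fb+\fa^{d+1}$, so $p^i\Delta_j\in\ini(\fb)$.
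\end{proof}

\begin{proposition}\label{p1}
We have $J=J^1\cap\dots\cap J^r$. For $d\geq1$ and $1\leq j\leq k$,
$$p^{k-j}S_d/p^{k-j+1}S_d\cong\bigl(\F_p[x]/\fp^{[q]}\bigr)_d,\qquad q=p^{j-1}.$$
The ring $\F_p[x]/\fp^{[q]}$ has Hilbert series $H_j(u)$.
\end{proposition}

\begin{proof}
We first show that $\fp=\bigcap_a\fp_a$. Clearly $\fp\subset\fp_a$. In positive degrees, $\F_p[x]/\fp$ is spanned by the monomials
$$x_a^c\prod_{b>a}x_b^{m_b},\qquad c\geq1,\quad m_b<p.$$
Suppose that a non-trivial combination of these lies in every $\fp_a$. Take the largest initial index $a$ which occurs, and set $x_1=\dots=x_{a-1}=0$. We obtain a non-trivial combination of the monomials with initial index $a$ which lies in $(x_b^p-x_a^{p-1}x_b\mid b>a)$. This is impossible, because the generators of that ideal are monic of degree $p$ in the respective variables $x_b$.

So $\fp=\bigcap_a\fp_a$, and the monomials above are a basis. This gives the Hilbert series $H(u)$ for $\F_p[x]/\fp$. Since $\F_p[x]$ is free over its subring of $q$-th powers, we also get $\fp^{[q]}=\bigcap_a\fp_a^{[q]}$ and the Hilbert series $H_j(u)$.

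Lemmas \ref{l1} and \ref{l2}, for the multiplicative law, give $J\subset J^a$. By \eqref{egen}, \eqref{emodp} and \eqref{echart}, we have maps
$$\bigl(\F_p[x]/\fp^{[q]}\bigr)_d\twoheadrightarrow p^{k-j}S_d/p^{k-j+1}S_d\longrightarrow\prod_a\bigl(\F_p[x]/\fp_a^{[q]}\bigr)_d,$$
and their composite is injective. Hence the first map is an isomorphism and the second is injective. As $p^kS_d=0$, the map $S_d\to\prod_aS^a_d$ is injective. In degree zero all the rings are $\Z$.
\end{proof}

\section{An example: $A=(\Z/p^2)^r$}

For $k=2$, the ideal $J$ is generated by $p^2x_a$, $p\Delta_1(x_a,x_b)$ and $\Delta_2(x_a,x_b)$. When $A=(\Z/4)^3$, Proposition \ref{p1} gives $S_d\cong(\Z/4)^{\alpha_d}\oplus(\Z/2)^{\beta_d}$, with
$$\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&\geq8\\ \hline
\alpha_d&3&6&7&7&7&7&7&7\\
\beta_d&0&0&3&8&14&18&20&21
\end{array}$$
The $K$-theory numbers of free $(\Z/4)^3$-manifolds of dimensions $1$, $3$ and $5$ thus form groups of orders $2^6$, $2^{18}$ and $2^{41}$.

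Now let $p$ be odd and $r\geq2$. The form $\Delta_1(x_1,x_2)^2$ takes values divisible by $p^2$ on the integers, so it restricts to zero in the integral cohomology of every cyclic subgroup. Its degree $2p+2$ is less than $p^2+p$, so it is non-zero in $S/pS$. By Corollary \ref{c1}, it has non-zero linking number with some manifold of dimension $4p+3$. In particular, the $MU_*$-module $\mh$ is not generated by lens spaces.

\section{Proof of the main theorem}

From now on $\Lambda=MU^*$. Let
$$\Lambda'=\pi_*(K\wedge MU)=\Z[v^{\pm1},b_1,b_2,\dots],$$
with the formal group law coming from $\Lambda$. We add primes to denote the ideals formed over $\Lambda'$. We use two classical facts.
\begin{itemize}
\item The law over $\Lambda'$ is strictly isomorphic to the multiplicative law $x+y+vxy$.
\item The map $\Lambda\to\Lambda'$ is a split monomorphism of abelian groups. This is the Hattori--Stong theorem \cite{hat,st}. Hence the map stays injective after tensoring with any abelian group.
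\end{itemize}

\begin{proposition}\label{p2}
We have $\ini(I)=\Lambda\otimes J$. Moreover, every element of $\mh$ vanishes on $I$.
\end{proposition}

\begin{proof}
A strict isomorphism induces the identity on leading forms. Lemma \ref{l2}, with the variables rescaled by the unit $v$, therefore gives $\Lambda'\otimes J\subset\ini(\fb')$. We claim that, for every $e$,
\begin{equation}\label{estrict}
\bigcap_a\bigl(I'_a+\fa'^{\,e}\bigr)=\fb'+\fa'^{\,e}.
\end{equation}
Indeed, let $F$ belong to the left-hand side and have order $d<e$. By Lemma \ref{l1} and Proposition \ref{p1}, its leading form lies in $\bigcap_a\Lambda'\otimes J^a=\Lambda'\otimes J$. So we can raise the order of $F$ by subtracting an element of $\fb'$. Repeating this proves \eqref{estrict}.

Now let $F\in P$ lie in $I_a+\fa^e$ for every $a$. By Lemma \ref{l1}, its classes modulo the ideals $I_a+\fa^{e+1}$ define an element
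$$\theta\in\Lambda\otimes\prod_aS^a_e.$$
By \eqref{estrict}, the image of $\theta$ over $\Lambda'$ lies in $\Lambda'\otimes S_e$. Tensoring $\Lambda\to\Lambda'$ with the cokernel of $S_e\to\prod_aS_e^a$ shows that $\theta$ already lies in $\Lambda\otimes S_e$. Thus there is a form $G$ of degree $e$ over $\Lambda$ such that $F-G\in I_a+\fa^{e+1}$ for every $a$.

Given $g\in J_d$, we have $g\in I_a+\fa^{d+1}$ for every $a$. Apply the previous paragraph for $e=d+1,d+2,\dots$. Since the ideals $I_a$ are closed, the corrections converge to an element of $I$ which is congruent to $g$ modulo $\fa^{d+1}$. This proves $\Lambda\otimes J\subset\ini(I)$. The opposite inclusion follows from Lemma \ref{l1} and Proposition \ref{p1}.

Finally, $\varphi\in\mh_d$ extends to a $\Lambda'$-linear map $\fa'\to\Lambda'\otimes\Q/\Z$ vanishing on $\fb'+\fa'^{\,d+1}$. By \eqref{estrict}, this ideal contains the image of $I$. Since $\Lambda\otimes\Q/\Z\to\Lambda'\otimes\Q/\Z$ is injective, $\varphi(I)=0$.
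\end{proof}

It remains to produce manifolds. We do this one factor of $A$ at a time, using the homotopy theory of modules over a commutative ring spectrum \cite{ekmm}.

\begin{proposition}\label{p3}
Every functional on $P/I_a$ is in the image of
$$MU_*(BA;\Q/\Z)\to MU_*(BT;\Q/\Z).$$
\end{proposition}

\begin{proof}
We may take $a=1$. By Lemma \ref{l1}, it suffices to treat the functionals
$$\varphi\Bigl(\sum f_{\mathbf n}N_{\mathbf n}\Bigr)=\psi(f_\bm),$$
where $\bm$ is fixed and $\psi$ is a functional on $\Lambda[[t]]$ vanishing on the ideal $(h,t^n)$, for $h=h_\bm$ and some $n$. Suspensions are omitted from the notation.

Let $\mr=F(\CP_+,MU)$, a commutative ring spectrum with coefficients $\Lambda[[t]]$. Put
$$Z=\mr/h\wedge_{\mr}\mr/t^n.$$
Multiplication by $h$ on $\mr/h$ is null on the bottom cell. It therefore factors through a homotopy class of odd degree, and all such classes are zero. The same holds for $t^n$ on $\mr/t^n$. Hence
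\begin{equation}\label{enull}
\text{every element of $(h,t^n)$ acts by the null map on $Z$.}
\end{equation}

Let $M$ be $MU$ with coefficients in $\Q/\Z$, and let $Y_j=M\wedge B(\Z/p^k)^j_+$. We make $Y_j$ an $\mr$-module by cap product along the first factor. The element $\psi\in\pi_*(M\wedge\CP_+)$ is killed by $h$ and $t^n$, and these homotopy groups are even. So $\psi$ extends from the bottom cell to an $\mr$-module map $Z\to M\wedge\CP_+$. Since $h$ divides $[p^k]t$, \eqref{enull} and the Gysin cofiber sequence
$$Y_1\longrightarrow M\wedge\CP_+\xrightarrow{\ [p^k]t\ }M\wedge\CP_+$$
provide a lift $\gamma_1:Z\to Y_1$.

Suppose that $\gamma_{j-1}:Z\to Y_{j-1}$ has been constructed, and put $m=m_j$. Let $\nu:\Lambda[[t,y]]\to\Lambda[[t]]$ extract the coefficient of $N_m(y)$. Then $\nu(y^i)\in(t^n)$ for $i\geq n+m$. Let $\beta_i\in MU_*(\CP)$ be dual to $y^i$, and consider the $\mr$-module map
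$$\delta=\sum_{i<n+m}\bigl(\nu(y^i)\,\gamma_{j-1}\bigr)\wedge\beta_i:\ Z\longrightarrow Y_{j-1}\wedge\CP_+.$$
The cap product of $\delta$ with $[p^k]y$ is a finite sum $\sum_i(c_i\gamma_{j-1})\wedge\beta_i$, where
$$c_i\equiv\nu\bigl(y^i\,[p^k]y\bigr)\pmod{t^n}.$$
Apply Lemma \ref{l1} with two variables. The series $y^i[p^k]y$ lies in the ideal described there, so $\nu(y^i[p^k]y)$ is divisible by $h_{(m)}$. This is a multiple of $h$, because $m$ is one of the entries of $\bm$. Thus $c_i\in(h,t^n)$, and the cap product is null by \eqref{enull}. By the Gysin sequence in the new factor, $\delta$ lifts to $\gamma_j:Z\to Y_j$.

The restriction of $\gamma_r$ to the bottom cell is a class in $MU_*(BA;\Q/\Z)$. Write $\nu_b$ for the map $\nu$ used at step $b$. The image of this class in $MU_*(BT;\Q/\Z)$ is the functional
$$t^{i_1}x_2^{i_2}\cdots x_r^{i_r}\longmapsto\psi\Bigl(t^{i_1}\prod_{b\geq2}\nu_b(y^{i_b})\Bigr),$$
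which is $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (3) is the first assertion of Proposition \ref{p2}. By the second assertion,
$$\mh_d=\Hom_\Lambda\bigl(\fa/(I+\fa^{d+1}),\,\Lambda\otimes\Q/\Z\bigr).$$
The module $\fa/(I+\fa^{d+1})$ is filtered with quotients $\Lambda\otimes S_e$, $1\leq e\leq d$. These are finite sums of modules $\Lambda/p^i$, and $\operatorname{Ext}^1_\Lambda(\Lambda/p^i,\Lambda\otimes\Q/\Z)=0$. Hence
$$\mh_d/\mh_{d-1}\cong\Hom_\Lambda(\Lambda\otimes S_d,\Lambda\otimes\Q/\Z)\cong MU_*\otimes\Hom(S_d,\Q/\Z).$$
The second factor lies in dimension $2d$ in the bordism of $BT$, and so in dimension $2d-1$ in $\mh$. All these quotients have projective dimension one. By Auslander's lemma on filtered modules, $\mh=\bigcup_d\mh_d$ has projective dimension at most one. It is a non-zero torsion module, so it is not projective. This proves (2).

Let $\mh^a\subset\mh$ consist of the functionals vanishing on $I_a$. By Lemma \ref{l1} and the argument just given, its filtration quotients are $MU_*\otimes\Hom(S^a_d,\Q/\Z)$. By Proposition \ref{p1}, the map
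$$\bigoplus_a\Hom(S^a_d,\Q/\Z)\longrightarrow\Hom(S_d,\Q/\Z)$$
is onto. Induction on $d$ gives $\mh=\sum_a\mh^a$. An element of $\mh^a$ extends to $P/I_a$ by sending $1$ to $0$, so Proposition \ref{p3} shows that $\lambda$ is onto.

Finally, form the analogue of \eqref{elam} for the theory $K\wedge MU$. This analogue is injective. Indeed, $K\wedge MU$ is a sum of copies of $K$. By the universal coefficient theorem and the Atiyah--Segal completion theorem, $K_*(BA;\Q/\Z)$ is the continuous dual of $K^*(BA)$, which is a quotient of $K^*(BT)$. The map
$$\widetilde{MU}_*(BT;\Q/\Z)\longrightarrow\widetilde{(K\wedge MU)}_*(BT;\Q/\Z)$$
is also injective, by the Hattori--Stong theorem. By naturality of \eqref{elam}, a bordism class is killed by $\lambda$ exactly when its image in $\widetilde K_*(MU\wedge BA)$ is zero. This proves (1).
\end{proof}

\end{document}
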